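\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\smallskip}
\newcommand{\stmt}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\proof}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\par}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Centralizers of involutions in finite Coxeter groups: a direct proof}

\head{Introduction.}

Serre [Se 23] showed that the centralizer of an involution in a finite Coxeter
group is generated by involutions of degree $1$ and $2$. He went through the
irreducible types one at a time, and raised the question of a direct argument.
We give one in \S2. It is an induction on fixed spaces, and the only fact about
reflection groups that it uses is that a vector lying on no mirror has trivial
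stabilizer. For Weyl groups the theorem also follows from a decomposition due
to Vogan [Vo 82]; the two proofs are compared at the end of \S2.

The same argument shows, again without the classification, that the quotient of
the centralizer by its reflection subgroup is a product of symmetric groups
(\S3). Serre's second theorem, whose statement refers to the types, then comes
down to a short count of the factors (\S\S4--5). The tables of [Se 23] are
neither used nor rederived.

\head{1. Statements.}

Let $V$ be a Euclidean space, $G\subset {\rm O}(V)$ a finite group generated by
reflections, and $R$ a root system of $G$ in the sense of [Hu 90], 1.2; no
integrality is assumed. We write $s_\alpha$ for the reflection along a root
$\alpha$, and $V^g$ for the space of vectors fixed by $g$.

An {\it involution} is an element of square $1$, and its {\it degree} is the
dimension of its $(-1)$-eigenspace. Fix an involution $u\in G$. Let $G_u$ be
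its centralizer in $G$, and let $V^+$, $V^-$ be its eigenspaces for $1$, $-1$.
Both are stable under $G_u$.

\stmt{Theorem 1.1.} ([Se 23], th.\,1.1) {\it The involutions of degree $1$ and
$2$ that belong to $G_u$ generate $G_u$.}

\medskip
Write $\Gamma_u=G_u/G_u^1$, where $G^1_u$ is the normal subgroup generated by
the reflections lying in $G_u$.

\stmt{Theorem 1.2.} ([Se 23], th.\,1.2 and its complement) {\it Let $G$ be
irreducible.}

(a) {\it Unless $G$ has type $D_n$ with $n\geqslant7$, we have
$\Gamma_u\simeq\Sym_r$ for some $r$.}

(b) {\it In type $D_n$, we have $\Gamma_u\simeq \Sym_r$ or
$\Gamma_u\simeq\Sym_r\times\Sym_2$ for some $r$.}

(c) {\it These isomorphisms can be chosen so that each transposition of each
factor comes from an involution of degree $2$ in $G_u$.}

\noindent{\small[In [Se 23], part (a) excludes $D_n$ for all $n\geqslant5$; see
the remark in \S4.]}

\medskip
We use two textbook facts.

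(A) {\it The subgroup of $G$ fixing a subset of $V$ pointwise is generated by
the reflections it contains} ([Hu 90], 1.12).

(B) {\it A finite reflection group acts simply transitively on the bases of its
root system} ([Hu 90], 1.4 and 1.8).

\noindent Theorem 1.1 needs only the following special case of (A).

(A$_0$) {\it A vector orthogonal to no root is fixed by no element $\neq1$
of $G$.}

\head{2. Elementary involutions and the proof of Theorem 1.1.}

Call an involution $t\neq1$ of $G_u$ {\it elementary} if it acts on each of
$V^+$ and $V^-$ as the identity or as a reflection. Its degree is then $1$
or $2$.

\stmt{Lemma 2.1.} {\it For each root $\alpha$, there is an elementary
involution that fixes every vector orthogonal to both $\alpha$ and $u\alpha$.}

\proof Put $s=s_\alpha$ and $s'=usu=s_{u\alpha}$. Let $m\geqslant1$ be the
order of $ss'$, and set
$$t\;=\;ss's\cdots\;=\;s'ss'\cdots\qquad(m\text{ factors in each product}).$$
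Conjugation by $u$ exchanges the two products, so $t\in G_u$. Either product
read backwards is again one of the two, so $t^2=1$. Moreover $t\neq1$: its
determinant is $-1$ if $m$ is odd, and $t=(ss')^{m/2}$ if $m$ is even.

Let $P=\R\alpha+\R u\alpha$. Then $t$ fixes $P^\perp$, and hence
$$(t-1)V^\pm\ \subset\ P\cap V^\pm\ =\ \R(\alpha\pm u\alpha).$$
The right-hand side has dimension $\leqslant1$, so $t$ is elementary. \qed

\medskip
Theorem 1.1 is contained in the following sharper statement.

\stmt{Proposition 2.2.} {\it Every $g\in G_u$ is a product of elementary
involutions, each of which fixes $V^g$ pointwise.}

\proof We use induction on the codimension of $F=V^g$, taking the empty product
for $g=1$. Let $g\neq1$. By (A$_0$), each vector of $F$ is orthogonal to some
root. Since $F$ is not a finite union of proper subspaces, a single root
$\alpha$ is orthogonal to all of $F$. As $uF=F$, the same holds for $u\alpha$.
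Lemma 2.1 therefore gives an elementary involution $t$ that fixes $F$.

Let $E$ be one of $V^+$, $V^-$ on which $t$ acts as a reflection, say along
$v\neq0$. Then $v$ is orthogonal to $F$. Since $g$ is an isometry of $E$, the
orthogonal complement of $F\cap E$ in $E$ is $(g-1)E$. So $v=gy-y$ for some
$y\in E$, and $y\notin F$. The vectors $gy$ and $y$ have the same length, so the
reflection along their difference exchanges them: $tgy=y$.

Thus $V^{tg}$ strictly contains $F$. Apply the induction hypothesis to $tg$,
and write $g=t\cdot tg$. \qed

\stmt{Corollary 2.3.} ([Se 23], th.\,2.9) {\it The groups induced by $G_u$ on
$V^+$ and on $V^-$ are generated by reflections.}

This follows from Proposition 2.2 and the definition of ``elementary''.

\medskip
\noindent{\it Remarks.}

1) The proof applies unchanged to any involution $u\in{\rm O}(V)$ that
normalizes $G$, if $R$ is taken to consist of unit vectors.

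2) Both ingredients have classical models. For $u=1$, the induction is the one
behind Carter's lemma on reflection length ([Ca 72], Lemma 2). The element $t$
is the longest element of a dihedral group. Steinberg uses such elements, with
$\alpha$ simple, to generate the fixed group of a diagram automorphism
([St 68], \S1; see also [GI 14]). The point here is that $t$, formed from an
arbitrary root, can replace the reflection in Carter's induction.

3) The closest earlier proof that I know is Vogan's, for Weyl groups ([Vo 82],
Lemma 3.1 and Prop.\,3.12; a detailed account is in [DG 19], \S3). It too avoids
the classification. One chooses positive roots in $R\cap V^+$ and $R\cap V^-$,
and forms the system $R'$ of roots orthogonal to the two Weyl vectors. Using
(A) and (B), one shows that $G_u$ is the semidirect product of $G^1_u$ and the
centralizer of $u$ in the Weyl group of $R'$. Highest roots then show that $u$
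stabilizes no irreducible component of $R'$, so that the second factor is
generated by products $s_\alpha s_{u\alpha}$ of commuting reflections. A
decomposition of this kind is stated for finite Coxeter groups in [Ri 13],
th.\,7.3. The proof above needs no positive roots, no auxiliary root system and
no decomposition of $R$ or $G_u$, and it covers the non-crystallographic groups
with the others.

4) The group $G_u$ is also the normalizer of a parabolic subgroup. Such
normalizers are described case by case in [Ho 80] and [DPR 25].

\head{3. The group $\Gamma_u$.}

Put $R^\pm=R\cap V^\pm$, and let $G_u^\pm$ be the group generated by the
$s_\alpha$ with $\alpha\in R^\pm$. A reflection $s_\alpha$ commutes with $u$
exactly when $u\alpha=\pm\alpha$, so $G_u^1=G_u^+\times G_u^-$. By (A), $G_u^+$
is the pointwise stabilizer of $V^-$ in $G$, and $G_u^-$ is that of $V^+$. In
particular $u\in G_u^-$, so $R^-$ spans $(u-1)V=V^-$.

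Choose a base $J$ of $R^-$. It is a basis of $V^-$, with $d=\deg u$ elements.
Let $N$ be the stabilizer of the set $J$ in $G$. It preserves $V^-$, hence also
$V^+$, and so lies in $G_u$. By (B), applied to $R^-$, we have
$G_u=G_u^-\rtimes N$. The kernel of the action of $N$ on $J$ is $G_u^+$.
Therefore
$$\Gamma_u\ =\ N/G_u^+\ \subset\ \Sym(J),$$
and $\Gamma_u$ acts on $J$ by automorphisms of the Coxeter diagram.

\stmt{Proposition 3.1.} {\it If $J_1,\dots,J_k$ are the orbits of $\Gamma_u$
on $J$, then
$$\Gamma_u=\Sym(J_1)\times\dots\times\Sym(J_k).$$
Every transposition in $\Gamma_u$ is the image of an involution of degree $2$
in $G_u$.}

\proof Let $\rho\in V^-$ be the vector whose scalar product with each element
of $J$ is $1$. It is fixed by $N$. Conversely, an element of $G_u$ that fixes
$\rho$ preserves the positive roots of $R^-$, and hence their base $J$. So $N$
is the stabilizer of $\rho$ in $G_u$, and Proposition 2.2 shows that $N$ is
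generated by the elementary involutions it contains.

Such an involution permutes the basis $J$ of $V^-$, and fixes a subspace of
codimension $\leqslant1$ in $V^-$. The dimension of that subspace is the number
of cycles of the permutation. The permutation is therefore trivial or a
transposition. So $\Gamma_u$ is generated by transpositions, and is
consequently the product of the symmetric groups of its orbits.

Each orbit with at least two elements supports one of these generators. Hence
every transposition in $\Gamma_u$ is conjugate to a generator, and is itself
the image of an elementary involution. That involution has degree $2$, because
reflections have trivial image in $\Gamma_u$. \qed

\medskip
Call an orbit {\it nontrivial} if it has at least two elements. To prove all
three parts of Theorem 1.2, it remains to see that there is at most one
nontrivial orbit, except that in type $D_n$, $n\geqslant7$, there may be a
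second one of size $2$.

\smallskip
\noindent{\it Remark.} The splitting $G_u=G_u^-\rtimes N$ is Howlett's
[Ho 80], the embedding of $\Gamma_u$ in the group of diagram automorphisms is
[Se 23], prop.\,2.7, and $\rho$ plays the part of Vogan's Weyl vector.

\head{4. Types $A_{n-1}$, $B_n$ and $D_n$.}

Let $e_1,\dots,e_n$ be the standard basis of $V=\R^n$. In these types $G$ is
the group of permutations of the $e_i$, of signed permutations, or of signed
permutations with an even number of minus signs. Conjugate $u$ by a permutation
in type $A$, and by a signed permutation in types $B$ and $D$; this preserves
$G$. We may then suppose that $u$ exchanges $e_{2i-1}$ and $e_{2i}$ for
$1\leqslant i\leqslant b$, negates the next $a$ basis vectors, and fixes the
last $a'$. In type $A$ we have $a=0$, and in type $D$ the integer $a$ is even.

Let $E$ be the span of the basis vectors that lie in $V^-$. It is stable under
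$G_u$. Put $I=\{e_{2i-1}-e_{2i}:1\leqslant i\leqslant b\}$. A root has at most
two nonzero coordinates, so $R^-=(R\cap E)\cup\pm I$. We can thus take
$J=I\cup J_0$, where $J_0$ is the standard base of $R\cap E$. Both $I$ and
$J_0$ are stable under $N$. Permuting the $b$ pairs $(e_{2i-1},e_{2i})$ fixes
$J_0$ and induces every permutation of $I$. Hence
$$\Gamma_u=\Sym(I)\times\Gamma_0,$$
where $\Gamma_0$ is the group induced by $N$ on $E$. It consists of signed
permutations. By (B), it meets the reflection group $G_0$ of $R\cap E$
trivially.

\smallskip
\noindent{\bf Types $A_{n-1}$ and $B_n$.} Here $G_0$ contains all the signed
permutations of $E$ (recall that $E=0$ in type $A$). So $\Gamma_0=1$ and
$\Gamma_u=\Sym_b$.

\smallskip
\noindent{\bf Type $D_n$.} Here $G_0$ has index $\leqslant2$ in the group of
signed permutations of $E$, so $|\Gamma_0|\leqslant2$. If $a=0$, then
$\Gamma_0=1$. The same is true if $a'=0$. Indeed, an element $g\in G_u$
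satisfies $ge_{2i}=uge_{2i-1}$ for $i\leqslant b$, so it has an even number of
minus signs on $e_1,\dots,e_{2b}$. It then has an even number on $E$, where it
acts as an element of $G_0$. Two nontrivial orbits therefore require
$b\geqslant2$, $a\geqslant2$ and $a'\geqslant1$, whence
$n=2b+a+a'\geqslant7$.

This proves Theorem 1.2 in the classical types.

\smallskip
\noindent{\it Remark.} When $a,a'>0$ in type $D_n$, changing the signs of
$e_{2b+a}$ and $e_n$ exchanges the two roots $e_{2b+a-1}\pm e_{2b+a}$ of $J_0$
and fixes the rest of $J$, so $|\Gamma_0|=2$. The bound $7$ is thus sharp. The
example $\Gamma_u\simeq\Sym_2\times\Sym_2$, which the arXiv version of [Se 23]
places in $D_5$ just after th.\,1.2, first occurs in $D_7$. This agrees with
the table in \S7 of that paper.

\head{5. Types $I_2(m)$, $H_3$, $H_4$, $F_4$, $E_6$, $E_7$ and $E_8$.}

We may suppose that $R$ spans $V$. If $d\leqslant3$, there is no room in $J$
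for two nontrivial orbits. This settles $I_2(m)$ and $H_3$. The groups $H_4$,
$F_4$, $E_7$, $E_8$ contain $-1$ ([Hu 90], 3.7 and 3.19). Theorem 1.2 involves
$u$ only through $G_u=G_{-u}$, so for these groups we may suppose that
$d\leqslant\frac12\dim V$. Two cases remain: $E_6$ with $d\geqslant4$, and
$E_8$ with $d=4$.

Choose $x\in V^+$ orthogonal to no root outside $V^-$, and a base $S$ of $R$
whose elements have scalar product $\geqslant0$ with $x$. A root is orthogonal
to $x$ exactly when it is a combination of simple roots orthogonal to $x$. So
we may take $J=S\cap V^-$. Number $S$ as follows, omitting $\alpha_7$ and
$\alpha_8$ for $E_6$:
$$\begin{array}{ccccccccccccc}
\alpha_1&-&\alpha_3&-&\alpha_4&-&\alpha_5&-&\alpha_6&-&\alpha_7&-&\alpha_8\\
&&&&|\\
&&&&\alpha_2
\end{array}$$

(i) {\it Two vertices of $J$ are adjacent.} Since $u\in G_u^-$, the reflection
group of each component of $J$ contains $-1$. This excludes components of type
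$A_k$ with $k\geqslant2$. So some component is not of type $A$, and $J$
contains $\alpha_2,\alpha_3,\alpha_4,\alpha_5$. In $E_8$ these four roots are
all of $J$. In $E_6$ the diagram $J$ has type $D_4$, $D_5$ or $E_6$. Its
automorphism group has order $6$ or $2$, so it cannot contain two disjoint
transpositions. There is thus at most one nontrivial orbit.

(ii) {\it No two vertices of $J$ are adjacent.} The three edges
$\alpha_1\alpha_3$, $\alpha_2\alpha_4$, $\alpha_5\alpha_6$ cover the vertices
of $E_6$, which would force $d\leqslant3$. So $G$ has type $E_8$, and $d=4$. If
$\alpha_3\in J$, then $\alpha_1,\alpha_4\notin J$, and
$s_{\alpha_3}s_{\alpha_1}$ sends $\alpha_3$ to $\alpha_1$ while fixing the rest
of $J$. After conjugating $u$, we may therefore suppose that
$\alpha_3\notin J$.

At least three elements of $J$ now lie in the chain
$\alpha_2,\alpha_4,\alpha_5,\dots,\alpha_8$. This chain has type $A_6$ and is
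orthogonal to $\alpha_1$. In the usual coordinates of $A_6$, these elements are
roots $e_i-e_{i+1}$ with disjoint supports. The reflection group of the chain
permutes them arbitrarily, as in \S4, and fixes $\alpha_1$. So one orbit of
$\Gamma_u$ contains at least three of the four elements of $J$, and it is the
only nontrivial orbit.

Theorem 1.2 is now proved in every type. \qed

\smallskip
\noindent{\it Remark.} The passage from $u$ to $-u$, and the use of a subgroup
of type $A$, are borrowed from [Se 23], \S\S8--11.

\bigskip
\centerline{\sc References}
\medskip

\noindent[Ca 72] R.W. Carter, {\it Conjugacy classes in the Weyl group},
Compositio Math. {\bf25} (1972), 1--59.

\noindent[DG 19] H. Dietrich \& W.A. de Graaf, {\it Computing the real Weyl
group}, arXiv:1907.01398.

\noindent[DPR 25] J.M. Douglass, G. Pfeiffer \& G. R\"ohrle, {\it Parabolic
normalizers in finite Coxeter groups as subdirect products}, arXiv:2509.15850.

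\noindent[GI 14] M. Geck \& L. Iancu, {\it Coxeter groups and automorphisms},
arXiv:1412.5428.

\noindent[Ho 80] R.B. Howlett, {\it Normalizers of parabolic subgroups of
reflection groups}, J. London Math. Soc. {\bf21} (1980), 62--80.

\noindent[Hu 90] J.E. Humphreys, {\it Reflection Groups and Coxeter Groups},
Cambridge University Press, 1990.

\noindent[Ri 13] S. Rieken, {\it Moduli of real pointed quartic curves},
arXiv:1311.7563.

\noindent[Se 23] J-P. Serre, {\it Groupes de Coxeter finis : centralisateurs
d'involutions}, Springer LNM {\bf2313} (2023), 279--300; arXiv:2203.09979.

\noindent[St 68] R. Steinberg, {\it Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. {\bf80} (1968).

\noindent[Vo 82] D.A. Vogan, {\it Irreducible characters of semisimple Lie
groups IV. Character-multiplicity duality}, Duke Math. J. {\bf49} (1982),
943--1073.

\end{document}
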